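\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Singular values of Radon transforms along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator which averages over a smooth family of curves is compact when the two vector fields of its double fibration satisfy H\"ormander's condition. For convolutions, finding its Schatten exponent is a form of Hua's problem on the singular integral of Tarry's problem, solved by Arkhipov, Karatsuba and Chubarikov. We solve the problem for arbitrary families of curves, in all dimensions and with no restriction on the singularities of the canonical relation. Up to arbitrarily small powers, the singular values are determined by the packing numbers of the two-parameter Carnot--Carath\'eodory balls of Tao and Wright. If the Newton distance $d$ is constant, the $j$th singular value is $j^{-1/(2d)+o(1)}$. For real analytic families on closed manifolds the decay exponent exists and is rational.
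\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the decay of the singular values of an operator which averages functions over a family of curves. The first aim is to compute this decay for every family that satisfies the bracket condition (Theorem \ref{main}). The second is to derive formulas for the critical Schatten exponent.

It helps to begin with a convolution. Let $\nu$ be a smooth measure on the curve $\gamma(t)=(t,t^2,\ldots,t^n)$, projected to the $n$-torus. The singular values of $f\mapsto\nu*f$ are the moduli of the Fourier coefficients of $\nu$. The corresponding question on $\Rl^n$, for which $p$ one has $\widehat\nu\in L^p$, goes back to Hua. The answer is
\begin{equation}\label{tarry}
p>\tfrac12(n^2+n+2).
\end{equation}
It is due to Arkhipov, Karatsuba and Chubarikov \cite{AKC}; see \cite{BGG} for general nondegenerate curves.

The number in \eqref{tarry} has a geometric meaning. On the manifold of pairs $(x,x-\gamma(t))$ there is a vector field $X_1$ which fixes the first point and a vector field $X_2$ which fixes the second. Let $B$ be the set reached from a given pair by flowing along $X_1$ for total time $\delta_1$ and along $X_2$ for total time $\delta_2$, in any order. Testing the operator on the indicator functions of the two projections of $B$ gives a matrix element of size $(\delta_1\delta_2)^{1/2}$. When $\delta_1=\delta_2=\eps$, the volume of $B$ is comparable to $\eps^{1+1+2+\cdots+n}$, and this exponent is the one in \eqref{tarry}. So there are about as many singular values of size $\eps$ as there are disjoint sets $B$. We prove that this is true in general, provided that the ratio $\delta_1/\delta_2$ is chosen to make the number of disjoint sets as large as possible.

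Operators of this kind have mostly been studied through their mapping properties. Christ, Nagel, Stein and Wainger \cite{CNSW} showed that the bracket condition implies a gain of Sobolev regularity. The size of the gain was studied by Phong and Stein \cite{PS}, Seeger \cite{Se} and many others, as surveyed in \cite{GS}. Tao and Wright \cite{TW} used the sets $B$ to find all $L^p\to L^q$ estimates, apart from endpoints. Singular values are relevant to inverse problems, where they measure instability \cite{KRS}, but the above results do not determine them. For instance, the sharp gain of $1/n$ derivatives for the curve $\gamma$ gives only $p>n^2$ in place of \eqref{tarry}. The usual Weyl law applies when the canonical relation is a local graph, and for curves this never happens if $n\geq3$. We know of no earlier determination of the Schatten exponent for general families, even when $n=2$.

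The proof of the upper bound is an induction on the pair $(\delta_1,\delta_2)$. Let $A_i^{\delta_i}$ be an average along $X_i$ at scale $\delta_i$. We show that, modulo a Hilbert--Schmidt operator, $A_1^{\delta_1}A_2^{\delta_2}$ factors through operators of the same form in which one of the scales has been multiplied by a small number $t$, and that the remaining factor has norm about $t^{1/2}$. The choice of which scale to reduce is made in phase space. This factorisation, Proposition \ref{step}, is the main new point.

Several standard ideas enter the argument. We approximate by a free nilpotent group as in Rothschild and Stein \cite{RS}, use a symbol calculus on that group of the kind developed by Melin \cite{Me}, and return to the manifold by transference \cite{CW}. The factor $t^{1/2}$ comes from a smoothing estimate in the sense of Kato \cite{Ka}. We measure large scales in the Hilbert--Schmidt norm and small scales in the operator norm, an interpolation device which McDonald \cite{McD} applies to pseudodifferential operators on Carnot manifolds. The counting of eigenvalues by balls goes back to the work of Fefferman and Phong \cite{FP} on subelliptic operators.

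\section{Background material}
\subsection{Incidence relations}
Let $M_1$ and $M_2$ be manifolds of dimension $n\geq2$. Let $Z\subset M_1\times M_2$ be an embedded submanifold of dimension $n+1$ on which both projections $\pi_i:Z\to M_i$ are submersions. Fix Riemannian metrics on all three manifolds. For $a\in C_c^\infty(Z)$, the \emph{Radon transform} $R:L^2(M_2)\to L^2(M_1)$ is defined by
\[
\langle Rf,g\rangle=\int_Z a\,(f\circ\pi_2)\,\overline{(g\circ\pi_1)}\,dz.
\]
Locally, let $X_i$ be a nonvanishing vector field spanning $\ker d\pi_i$. For words $w$ in the letters $1,2$, define $X_{iw}=[X_i,X_w]$ recursively. The length of $w$ is $|w|$, and $\deg w\in\mathbb N^2$ counts the occurrences of each letter. \emph{We assume throughout that the $X_w$ span $TZ$ at every point.}

\subsection{Two-parameter balls}
Let $\delta=(\delta_1,\delta_2)\in(0,1]^2$. Define $d_\delta(z,z')$ as the infimum of the times needed to travel from $z$ to $z'$ along a Lipschitz path with velocity $v_1+v_2$, where $v_i\in\ker d\pi_i$ and $|v_i|\leq\delta_i$. The open balls of this distance are denoted $B_\delta(z,\rho)$. For a relatively compact set $E\subset Z$, let $\Nc(E,\delta)$ be the largest cardinality of a subset of $E$ whose points have mutual distances $d_\delta\geq1$. Put
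\[
\Nc^*(E,\eps)=\max_{\delta_1\delta_2=\eps^2}\Nc(E,\delta),\qquad 0<\eps<1.
\]

Since $d\pi_2(X_1)\neq0$, near any point of $Z$ there is a function $u$, pulled back from $M_2$, with $X_1u\neq0$. Then $X_2u=0$, and $(\pi_1,u)$ is a coordinate system. On a small enough neighbourhood it follows that
\begin{equation}\label{coordinate}
|u(z)-u(z')|\lesssim\delta_1d_\delta(z,z'),\qquad
d_\delta(z,z')\lesssim\delta_1^{-1}|u(z)-u(z')|\quad\text{if }\pi_1z=\pi_1z'.
\end{equation}
In the first inequality we consider only paths which stay in the neighbourhood, as all paths do at the scales where it is used.

For an $(n+1)$-tuple of words $I=(w_0,\ldots,w_n)$, put
\[
\lambda_I=\det(X_{w_0},\ldots,X_{w_n}),\qquad \deg I=\textstyle\sum_j\deg w_j.
\]
We quote the following form of the Nagel--Stein--Wainger theorem \cite{NSW}, from \cite[Section 4]{TW} and \cite{St}. Let $\theta>0$, and call $\delta$ \emph{balanced} if $\delta_1\leq\delta_2^\theta$ and $\delta_2\leq\delta_1^\theta$. For small balanced $\delta$, uniformly for $z$ in a compact set,
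\begin{equation}\label{volume}
|B_\delta(z,1)|\approx\sum_I\delta^{\deg I}|\lambda_I(z)|.
\end{equation}
The sum is over tuples of words of length at most $L$, for any $L$ sufficiently large in terms of $\theta$. The constants depend on $\theta$ and $L$. We use \eqref{volume} only in Section \ref{exponents}.

\subsection{The main theorem}
Let $s_1(T)\geq s_2(T)\geq\cdots$ be the singular values of an operator $T$, and let $\Lc_p$ be the Schatten class. We write
\[
\|T\|_{(m)}=\Big(\frac1m\sum_{j=1}^m s_j(T)^2\Big)^{1/2}.
\]

\begin{theorem}\label{main}
Let $\Omega$ be a relatively compact neighbourhood of $\supp a$, and let $K$ be a compact subset of $\{a\neq0\}$. For every $\eta>0$ there is $C_\eta>0$ such that, for all $0<\eps<1$ and $m\geq1$,
\begin{align}
\|R\|_{(m)}&\leq C_\eta\,\eps^{1-\eta}&&\text{if }m\geq\Nc^*(\Omega,\eps),\label{upper}\\
\|R\|_{(m)}&\geq C_\eta^{-1}\eps^{1+\eta}&&\text{if }m\leq\Nc^*(K,\eps).\label{lower}
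\end{align}
\end{theorem}

The two inequalities are proved in Sections \ref{upper_section} and \ref{lower_section}.

\subsection{The critical Schatten exponent}
The next three statements are proved in Section \ref{exponents}.

\begin{corollary}\label{schatten}
Suppose that $Z$ is closed and that $a$ vanishes nowhere. Let
\[
p_0=\limsup_{\eps\to0}\frac{\log\Nc^*(Z,\eps)}{\log(1/\eps)}.
\]
Then $R\in\Lc_p$ for $p>p_0$, and $R\notin\Lc_p$ for $p<p_0$.
\end{corollary}

\begin{corollary}\label{analytic}
If in addition $M_1$, $M_2$ and $Z$ are real analytic, then $p_0$ is rational and $s_j(R)=j^{-1/p_0+o(1)}$.
\end{corollary}

The \emph{Newton polygon} $P(z)$ is the convex hull of the quadrants $\deg I+[0,\infty)^2$ with $\lambda_I(z)\neq0$. The \emph{Newton distance} $d(z)$ is the least $d$ with $(d,d)\in P(z)$. In a tuple with $\lambda_I\neq0$, each letter occurs in at least two of the words, so $d(z)\geq2$. The following result needs neither compactness of $Z$ nor analyticity.

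\begin{corollary}\label{newton}
If $a\not\equiv0$ and $d(z)=d$ for all $z\in\supp a$, then $s_j(R)=j^{-1/(2d)+o(1)}$.
\end{corollary}

\begin{example}
For convolution with an arc $\gamma$ such that $\gamma',\ldots,\gamma^{(n)}$ are independent, $X_1=\partial_t$ and $X_2=\partial_t+\gamma'\cdot\partial_x$. The nonzero brackets of length $j\geq2$ are $\pm\gamma^{(j)}\cdot\partial_x$. The polygon is symmetric and the least total degree is $1+1+2+\cdots+n$. Thus $2d=(n^2+n+2)/2$, in agreement with \eqref{tarry}.
\end{example}

\begin{example}
Let $n=4$ and suppose that $X_1,X_2,X_{12},X_{112},X_{212}$ are independent. Then $d=5$, and the critical exponent is $10$. For a nondegenerate convolution in the same dimension it is $11$.
\end{example}

\begin{example}
Consider the restricted X-ray transform $Rf(v,x)=\int f(t,x+t\gamma(v))\,a\,dt$, where $x\in\Rl^{n-1}$ and $\gamma',\ldots,\gamma^{(n-1)}$ are independent. Here $X_1=\partial_t$ and $X_2=\partial_v-t\gamma'\cdot\partial_x$. The nonzero brackets are $\pm\gamma^{(j)}\cdot\partial_x$, of degree $(1,j)$. The polygon has the single vertex $(n,1+n(n-1)/2)$, so the critical exponent is $n^2-n+2$. For $n\geq3$, taking $\delta_1=\delta_2$ would give the wrong answer.
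\end{example}

\subsection{Relation to Weyl laws and an open problem}
Theorem \ref{main} determines exponents. It does not give an asymptotic formula with a leading constant, and it does not decide whether $R\in\Lc_{p_0}$. The factors $\eps^{\pm\eta}$ are accumulated at several points of the proof. We do not know whether they can be removed, or replaced by powers of $\log(1/\eps)$, in the analytic case.

\section{Preliminaries on operator ideals}
We write $\|T\|$ for the operator norm and $\|T\|_2$ for the Hilbert--Schmidt norm. The quantity $\|T\|_{(m)}$ is a symmetric norm \cite{GK}, and it is non-increasing in $m$. It satisfies
\begin{equation}\label{ideal}
\|T\|_{(m)}\leq\|T\|,\qquad \|T\|_{(m)}\leq m^{-1/2}\|T\|_2,\qquad \|UTV\|_{(m)}\leq\|U\|\,\|T\|_{(m)}\|V\|.
\end{equation}
By the min--max principle,
\begin{equation}\label{domination}
\|Tf\|\leq C\|T'f\|+c\|f\|\ \text{ for all }f\quad\Longrightarrow\quad\|T\|_{(m)}\leq C\|T'\|_{(m)}+c.
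\end{equation}
If $W$ has rank at most $m$, then von Neumann's trace inequality gives
\begin{equation}\label{duality}
|\Tr(W^*T)|\leq m^{1/2}\|T\|_{(m)}\|W\|_2.
\end{equation}

\begin{lemma}\label{means}
If $p>2$ and $\|T\|_{(m)}=m^{-1/p+o(1)}$, then $s_m(T)=m^{-1/p+o(1)}$.
\end{lemma}
\begin{proof}
We have $s_m(T)\leq\|T\|_{(m)}$. For $\eta>0$ and $m'=\lceil m^{1+\eta}\rceil$,
\[
m's_m(T)^2\geq m'\|T\|_{(m')}^2-m\|T\|_{(m)}^2=(m')^{1-2/p+o(1)}.
\]
Since $\eta$ is arbitrary, the lower bound follows.
\end{proof}

\section{Preliminaries on the free nilpotent group}
\subsection{Measures and symbols}
Let $\gf$ be the free nilpotent Lie algebra of step $N\geq2$ on generators $e_1,e_2$, and let $D=\dim\gf$. Define $e_{iw}=[e_i,e_w]$. The $e_w$ with $|w|\leq N$ span $\gf$. For $\zeta\in\gf^*$, put $\zeta_w=\langle\zeta,e_w\rangle$.

We identify the simply connected group $G$ with $\gf$ by the exponential map, so that Haar measure is Lebesgue measure. Let $G_\rho$ be the closed Carnot--Carath\'eodory ball of radius $\rho$ about the identity, with $e_1,e_2$ orthonormal. For a finite measure $\nu$ on $G$, let $\|\nu\|_1$ be its total variation. Let $\|\nu\|_{\op}$ be the norm on $L^2(G)$ of the operator
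\[
\varrho(\nu)F(g')=\int F(g'g)\,d\nu(g).
\]
A group element also denotes the unit mass at that element.

Fix a real even function $k\in C_c^\infty(-1,1)$ with $\int k=1$ and $\int v^jk(v)\,dv=0$ for $1\leq j<M$. The integer $M$ will be chosen later. Put
\[
\kappa_i^t=\int k(v)\exp(tve_i)\,dv,\qquad \kappa_i=\kappa_i^1.
\]

Let $0<\alpha\leq1\leq\alpha\Lambda$. We write $b\in S(\Lambda,\alpha)$ if $b\in C_c^\infty(\gf^*)$ is supported in $|\zeta|\leq C\Lambda$ and
\[
|\partial^\beta b|\leq C_\beta(\alpha\Lambda)^{-|\beta|},
\]
with constants independent of $\alpha$ and $\Lambda$. Let $[b]=\check b(x)\,dx$ be the measure on $G$ determined by $b(\zeta)=\int e^{i\langle\zeta,x\rangle}\check b(x)\,dx$. For every $L$,
\begin{equation}\label{kernel}
|\check b(x)|+\Lambda^{-1}|\nabla\check b(x)|\lesssim\Lambda^D(1+\alpha\Lambda|x|)^{-L}.
\end{equation}
Hence $\|[b]\|_1\lesssim\alpha^{-D}$, and the variation of $[b]$ outside a fixed neighbourhood of the identity is $O(\alpha^{-D}(\alpha\Lambda)^{-L})$. If $b$ is real, then $\varrho([b])$ is self-adjoint.

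Conjugation is linear in exponential coordinates, so
\begin{equation}\label{conjugation}
\exp(te_1)*[b]*\exp(-te_1)=[b^t],\qquad b^t(\zeta)=b(\zeta\circ e^{t\operatorname{ad}e_1}).
\end{equation}
For $|t|\leq1$ we have $\alpha^j\partial_t^jb^t\in S(\Lambda,\alpha)$, uniformly in $t$, for each $j\geq0$.

\begin{lemma}\label{product}
If $b,c\in S(\Lambda,\alpha)$, then $\|[b]*[c]-[bc]\|_1\lesssim\alpha^{-2D-2}\Lambda^{-1}$.
\end{lemma}
\begin{proof}
The norm is at most
\[
\iint|\check b(x)|\,\big|\check c\big(x^{-1}\cdot(x+y)\big)-\check c(y)\big|\,dx\,dy,
\]
where the dot is the group product. The region where $x$ or $y$ lies outside a small fixed ball contributes $O(\alpha^{-2D}(\alpha\Lambda)^{-1})$. Inside these balls, $x^{-1}\cdot(x+y)=y+O(|x||y|)$. By \eqref{kernel}, the integrand there is at most a constant times
\[
|\check b(x)|\,|x|\,|y|\,\Lambda^{D+1}(1+\alpha\Lambda|y|)^{-L}.
\]
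Its integral is $O(\alpha^{-D}(\alpha\Lambda)^{-1}\cdot\alpha^{-D-1})$.
\end{proof}

\subsection{Averages along a generator}
The next three lemmas concern $\kappa_1*[b]$. They also hold for $[b]*\kappa_2$, with the same proofs, after exchanging the generators and reversing all convolutions.

\begin{lemma}\label{elliptic}
If $b\in S(\Lambda,\alpha)$ is supported in $|\zeta_1|\geq\alpha\Lambda/2$, then $\|\kappa_1*[b]\|_1\lesssim\alpha^{-D}(\alpha^2\Lambda)^{-L}$ for every $L$.
\end{lemma}
\begin{proof}
Write $e_1*\nu$ for the derivative of $\exp(te_1)*\nu$ at $t=0$. The right-invariant vector field of $e_1$ is $e_1+p(x)$, where $p$ is a polynomial with $p(0)=0$. Therefore
\[
e_1*[c]=[i\zeta_1c+\mathcal Dc],\qquad \mathcal Dc=i\langle\zeta,p(-i\partial_\zeta)c\rangle.
\]
The operator $\mathcal D$ maps $S(\Lambda,\alpha)$ into $\alpha^{-1}S(\Lambda,\alpha)$ and does not enlarge supports. With $c=b/(i\zeta_1)$ we obtain $[b]=e_1*[c]-[\mathcal Dc]$. Both $c$ and $\mathcal Dc$ belong to $(\alpha^2\Lambda)^{-1}S(\Lambda,\alpha)$ and are supported in $\supp b$. Repeat this $L$ times. Since $k$ is smooth, each $\kappa_1*e_1*\cdots*e_1$ is a finite measure, and the estimate follows.
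\end{proof}

\begin{lemma}\label{refine}
If $b\in S(\Lambda,\alpha)$ and $0<t\leq1$, then
\[
\|\kappa_1*[b]-\kappa_1*[b]*\kappa_1^t\|_1\lesssim\alpha^{-D}(t/\alpha)^M.
\]
\end{lemma}
\begin{proof}
By \eqref{conjugation},
\[
H(v):=\kappa_1*[b]*\exp(ve_1)=(\kappa_1*\exp(ve_1))*[b^{-v}].
\]
Hence $\|H^{(M)}(v)\|_1\lesssim\alpha^{-D-M}$ for $|v|\leq1$. The measure to be estimated is $H(0)-\int k(v)H(tv)\,dv$. Apply Taylor's theorem and the moment conditions on $k$.
\end{proof}

\begin{lemma}\label{duration}
Let $b\in S(\Lambda,\alpha)$ be real, with $\Lambda\geq\alpha^{-4D-5}$, and let $\alpha\leq\sigma\leq1$. Suppose that for every $\zeta$ the set $\{t\in[-1,1]:b^t(\zeta)\neq0\}$ has measure $O(\sigma)$. Then $\|\kappa_1*[b]\|_{\op}\lesssim\sigma^{1/2}$.
\end{lemma}
\begin{proof}
Let $W=\varrho(\kappa_1*[b])$. The Cauchy--Schwarz inequality, \eqref{conjugation} and Lemma \ref{product} give the operator inequality
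\[
WW^*\lesssim\int|k(t)|\,\varrho([b^t])^2\,dt=\varrho([c])+O(\alpha),\qquad c=\int|k(t)|\,(b^t)^2\,dt.
\]
Here $c\in S(\Lambda,\alpha)$, and $0\leq c\leq C\sigma$ by hypothesis. We use H\"ormander's square root argument. Put
\[
c'=(2C\sigma-c)^{1/2}-(2C\sigma)^{1/2}.
\]
Since $\sigma\geq\alpha$, the chain rule gives $c'\in S(\Lambda,\alpha^2)$. By Lemma \ref{product},
\[
0\leq\big((2C\sigma)^{1/2}+\varrho([c'])\big)^2=2C\sigma-\varrho([c])+O(\alpha^{-4D-4}\Lambda^{-1}).
\]
The error is $O(\alpha)$, so $WW^*\lesssim\sigma$.
\end{proof}

\section{Reduction of one scale}
\begin{proposition}\label{step}
There is $C_*\geq2$, depending only on $N$, with the following property. Let $0<\gamma<1/4$ and $q>0$, and let $M$ be sufficiently large in terms of $N,\gamma,q$. For small $h>0$ and $1\leq\ell<N$, put $t_\ell=h^{(1+\gamma)\gamma^{\ell-1}}$. Then
\begin{equation}\label{step_identity}
\kappa_1*\kappa_2=F\,dg+\sum_{\ell=1}^{N-1}\big(U_\ell*\kappa_1^{t_\ell}*\kappa_2+\kappa_1*\kappa_2^{t_\ell}*V_\ell\big)+E,
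\end{equation}
where $U_\ell,V_\ell$ are supported in $G_2$, where $F,E$ are supported in $G_4$, and where
\begin{gather*}
\sup|F|+\|U_\ell\|_1+\|V_\ell\|_1\lesssim h^{-C_*},\qquad
\|U_\ell\|_{\op}+\|V_\ell\|_{\op}\lesssim\log(1/h)\,t_\ell^{1/2-\gamma},\\
\Big|\int\Phi\,dE\Big|\lesssim h^q\|\Phi\|_{C^1}.
\end{gather*}
The $C^1$ norm is taken on a fixed bounded set, and the constants are independent of $h$.
\end{proposition}
\begin{proof}
\emph{Frequency decomposition.} Choose a real $\psi\in C_c^\infty(\gf^*)$, supported in $|\zeta|\leq2$ and equal to $1$ for $|\zeta|\leq1$. Put $\psi_\Lambda=\psi(\cdot/\Lambda)$. Let $\Lambda_0=h^{-4D-5}$, and let $\Lambda_1\approx h^{-q}\Lambda_0$ be $\Lambda_0$ times a power of $2$. Then
\[
\psi_{\Lambda_1}=\psi_{\Lambda_0}+\sum_\Lambda(\psi_{2\Lambda}-\psi_\Lambda),
\]
with $O(\log(1/h))$ values of $\Lambda\geq\Lambda_0$.

The measure $[\psi_{\Lambda_1}]$ has integral $1$ and first absolute moment $O(\Lambda_1^{-1})$. Thus replacing $\kappa_1*\kappa_2$ by $\kappa_1*[\psi_{\Lambda_1}]*\kappa_2$ produces an error of the kind allowed in $E$. The measure $\kappa_1*[\psi_{\Lambda_0}]*\kappa_2$ has density $O(\Lambda_0^D)$, and supplies $F$. We take $C_*=D(4D+5)$.

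\emph{A partition indexed by words.} Fix $\Lambda$, and put $\alpha_\ell=h^{\gamma^{\ell-1}}$ for $1\leq\ell\leq N$. Thus $\alpha_1=h$ and $\alpha_{\ell+1}=\alpha_\ell^\gamma$. Choose a real $\phi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a letter $i$, and for a word $w=iw'$ of length $\ell+1\leq N$ with $\ell\geq1$, define
\[
\chi_i=1-\phi\Big(\frac{2\zeta_i}{\alpha_1\Lambda}\Big),\qquad
\chi_w=\phi\Big(\frac{\zeta_{w'}}{\alpha_\ell\Lambda}\Big)\Big(1-\phi\Big(\frac{2\zeta_w}{\alpha_{\ell+1}\Lambda}\Big)\Big).
\]
Suppose that $|\zeta|\geq\Lambda$. The $e_w$ span $\gf$, so for small $h$ some word satisfies $|\zeta_w|\geq\alpha_{|w|}\Lambda$. If $w$ is a shortest such word, then $\chi_w(\zeta)=1$.

Order the words so that longer words come first, and put
\[
b_w=(\psi_{2\Lambda}-\psi_\Lambda)\,\chi_w\prod_{v\text{ before }w}(1-\chi_v).
\]
The preceding observation gives $\sum_wb_w=\psi_{2\Lambda}-\psi_\Lambda$. If $|w|=\ell+1\geq2$, then only the thresholds $\alpha_j$ with $j\geq\ell$ occur in $b_w$, because of the chosen order. Hence $b_w\in S(\Lambda,\alpha_\ell)$. If $|w|=1$, then $b_w\in S(\Lambda,h)$.

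\emph{Words of length one.} By Lemma \ref{elliptic} and its counterpart, the measures $\kappa_1*[b_1]$ and $[b_2]*\kappa_2$ have total variation $O(h^L)$ for every $L$. These terms go into $E$.

\emph{Longer words.} Let $w=1w'$ have length $\ell+1\geq2$. For fixed $\zeta$, the function
\[
p(t)=\langle\zeta,e^{t\operatorname{ad}e_1}e_{w'}\rangle
\]
is a polynomial of degree less than $N$, and $p'(t)=\langle\zeta,e^{t\operatorname{ad}e_1}e_w\rangle$. If $b_w^t(\zeta)\neq0$, then
\[
|p(t)|\leq2\alpha_\ell\Lambda,\qquad |p'(t)|\geq\alpha_{\ell+1}\Lambda/2.
\]
On an interval where $p$ is monotone, these conditions hold on a set of measure at most $8\alpha_\ell/\alpha_{\ell+1}=8\alpha_\ell^{1-\gamma}$. There are at most $N$ such intervals. Since $t_\ell=\alpha_\ell^{1+\gamma}$, Lemma \ref{duration} gives
\[
\|\kappa_1*[b_w]\|_{\op}\lesssim\alpha_\ell^{(1-\gamma)/2}\leq t_\ell^{1/2-\gamma}.
\]
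By Lemma \ref{refine},
\[
\kappa_1*[b_w]*\kappa_2=(\kappa_1*[b_w])*\kappa_1^{t_\ell}*\kappa_2+O(\alpha_\ell^{\gamma M-D})
\]
in total variation. The error is $O(h^{q+1})$ when $M$ is large.

Let $U_\ell$ be the sum of the measures $\kappa_1*[b_w]$ over all $\Lambda$ and all words of length $\ell+1$ beginning with $1$. The words beginning with $2$ give $V_\ell$ in the same way, as a sum of measures $[b_w]*\kappa_2$.

Finally, replace each of the measures $[b_w]$ and $[\psi_\Lambda]$ above by its restriction to $G_1$. By \eqref{kernel}, this changes each term by $O(h^L)$ in total variation, for every $L$. It gives the stated supports.
\end{proof}

\section{Transference to the incidence manifold}\label{transference}
In this section $\Omega$ is a small coordinate ball in $Z$, with Lebesgue measure, and $\Omega'\Subset\Omega$ is open. After multiplication by positive functions, we may assume that $X_1$ and $X_2$ are divergence free. All functions below are supported in a fixed compact subset of $\Omega$, and $\delta_1,\delta_2\leq r$ with $r$ small.

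\subsection{An approximate action}
Identify $\gf$ with the terms of degree at most $N$ in the free Lie algebra. For $g=\exp x$, substitute $\delta_iX_i$ for $e_i$ in $x$. Let $z\cdot_\delta g$ be the image of $z$ under the time one flow of the resulting vector field. For $g$ in a bounded set, the maps $z\mapsto z\cdot_\delta g$ preserve measure, have bounded derivatives, and move points by $O(r)$. They are also uniformly Lipschitz in $g$. Put
\[
\Pi_\delta(\nu)f(z)=\int f(z\cdot_\delta g)\,d\nu(g),\qquad A_i^tf(z)=\int k(v)f(e^{tvX_i}z)\,dv.
\]
Then $\Pi_\delta(\kappa_i^t)=A_i^{t\delta_i}$. The operators $A_i^t$ are symmetric and uniformly bounded on $L^2$ and on $C^1$.

Taylor's theorem and the Baker--Campbell--Hausdorff formula give, for bounded $g,g'$,
\begin{equation}\label{action}
(z\cdot_\delta g)\cdot_\delta g'=z\cdot_\delta(gg')+O(r^{N+1}).
\end{equation}
Similarly, there is a bounded set $G'\subset G$ such that
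\begin{equation}\label{lifting}
d_\delta(z,z')<2\quad\Longrightarrow\quad z'=z\cdot_\delta g_0+O(r^{N+1})\text{ for some }g_0\in G'.
\end{equation}
Indeed, join $z$ to $z'$ by a path with velocity $c_1\delta_1X_1+c_2\delta_2X_2$ and bounded controls $c_i$. Let $g_0$ be the endpoint of the path in $G$ with the same controls. For a smooth function $f$, the expansion of $f(z')$ in iterated integrals agrees through degree $N$ with the Taylor expansion of $f(z\cdot_\delta g_0)$, by Chen's theorem \cite{Ch}.

\begin{lemma}\label{transfer}
If $\nu$ and $\nu'$ are supported in $G_4$, then
\begin{align*}
\|\Pi_\delta(\nu*\nu')f-\Pi_\delta(\nu)\Pi_\delta(\nu')f\|_{L^2}&\lesssim r^{N+1}\|\nu\|_1\|\nu'\|_1\|f\|_{C^1},\\
\|\Pi_\delta(\nu)f\|_{L^2}&\lesssim\|\nu\|_{\op}\|f\|_{L^2}+r^{N+1}\|\nu\|_1\|f\|_{C^1}.
\end{align*}
\end{lemma}
\begin{proof}
The first estimate is immediate from \eqref{action}. For the second, put $F_z(g)=f(z\cdot_\delta g)1_{G_5}(g)$. For $g'\in G_1$, \eqref{action} gives
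\[
\Pi_\delta(\nu)f(z\cdot_\delta g')=\varrho(\nu)F_z(g')+O(r^{N+1}\|\nu\|_1\|f\|_{C^1}).
\]
Take the $L^2$ norm in $z$ and $g'$. Since the maps $z\mapsto z\cdot_\delta g$ preserve measure, the left side gives a constant times $\|\Pi_\delta(\nu)f\|_{L^2}$. For the same reason, $\int\|F_z\|_{L^2(G)}^2\,dz\lesssim\|f\|_{L^2}^2$.
\end{proof}

\subsection{Removal of high frequencies}
We use the smoothing theorem of \cite{CNSW} in the following form. Under the bracket condition, if $\chi\in C_c^\infty(\Omega)$ with $\Omega$ small enough, and if $\Theta\in C_c^\infty(\Rl^2)$ is supported in a small fixed disc about the origin, then
\[
f\mapsto\chi(z)\int f(e^{v_1X_1}e^{v_2X_2}z)\,\Theta(v)\,dv
\]
maps $L^2$ to the Sobolev space $H^\sigma$ for some $\sigma>0$. By the Baire category theorem, we can take $\sigma\leq1$ independent of $\Theta$ and bound the operator norm by a fixed $C^L$ norm of $\Theta$.

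Take $\chi=1$ near $\overline{\Omega'}$. It follows that $\chi A_2^{\delta_2}A_1^{\delta_1}:L^2\to H^\sigma$ has norm $O(\eps^{-C})$ when $\eps^2\leq\delta_i\leq r$. Let $S$ be convolution with a smooth probability density rescaled to radius $\eps^{C_0}$. Since $\|1-S\|_{L^2\to H^{-\sigma}}\lesssim\eps^{C_0\sigma}$, taking adjoints shows that we can fix $C_0\geq1$ and $C_1$ with
\begin{equation}\label{mollifier}
\|A_1^{\delta_1}A_2^{\delta_2}(1-S)1_{\Omega'}\|\lesssim\eps^{10},\qquad \|S\|_{L^2\to C^1}\lesssim\eps^{-C_1}.
\end{equation}
The exponents $C_0$ and $C_1$ do not depend on $N$, $M$ or $k$.

\begin{lemma}\label{hilbert_schmidt}
Suppose that $r^{N+1}\eps^{-C_1}\leq1$. If $F$ is supported in $G_4$ and $|F|\leq1$, then
\[
\|1_{\Omega'}\Pi_\delta(F\,dg)S1_{\Omega'}\|_2^2\lesssim\Nc(\Omega',\delta).
\]
\end{lemma}
\begin{proof}
Let $f=S1_{\Omega'}f_0$ with $\|f_0\|_{L^2}\leq1$, and let $z\in\Omega'$. By \eqref{action} and \eqref{lifting}, there is a fixed $C$ such that, for every $z'\in B_\delta(z,2)$,
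\[
|\Pi_\delta(F\,dg)f(z)|\leq\int_{G_C}|f(z'\cdot_\delta g)|\,dg+O(1).
\]
Square this and average over $z'$. We get $|\Pi_\delta(F\,dg)f(z)|^2\lesssim|B_\delta(z,2)|^{-1}$. The squared Hilbert--Schmidt norm is therefore at most a constant times $\int_{\Omega'}|B_\delta(z,2)|^{-1}\,dz$.

If $\{z_j\}$ is a maximal $1$-separated subset of $\Omega'$, then the balls $B_\delta(z_j,1)$ cover $\Omega'$. For $z\in B_\delta(z_j,1)$ we have $B_\delta(z,2)\supset B_\delta(z_j,1)$. So each ball contributes at most $1$ to the integral.
\end{proof}

\begin{lemma}\label{monotone}
If $\delta_1\delta_2\geq4\eps^2$, then $\delta_1\delta_2\,\Nc(\Omega',\delta)\lesssim\eps^2\Nc^*(\Omega,\eps)$.
\end{lemma}
\begin{proof}
Put $\delta'=(2\eps^2/\delta_2,\delta_2/2)$. Then $\delta_1'\delta_2'=\eps^2$ and $d_{\delta'}\geq2d_\delta$. Take a subset of $\Omega'$ which is $1$-separated for $d_\delta$. From each of its points, draw an arc of length $\delta_1/4$ in a fibre of $\pi_1$. Distinct arcs are at distance at least $1/2$ for $d_\delta$, and hence at least $1$ for $d_{\delta'}$. By \eqref{coordinate}, each arc contains at least $c\,\delta_1/\delta_1'$ points which are $1$-separated for $d_{\delta'}$. Finally, $\delta_1/\delta_1'=\delta_1\delta_2/(2\eps^2)$.
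\end{proof}

\section{The upper bound}\label{upper_section}
We prove \eqref{upper}. By a partition of unity, we may work in the setting of Section \ref{transference}, with $\supp a\subset\Omega'$. The change of measure is absorbed into $a$. We may assume that $\eta<1/10$ and that $\eps$ is small. Let $m\geq\Nc^*(\Omega,\eps)$.

The parameters are chosen in the following order. Put $r=\eps^\eta$ and $\gamma=\eta$. Choose $N$ with $\eta N\geq C_1+12$, which fixes $C_*$. Put
\[
h=\eps^{\eta/C_*},\qquad q=(C_1+10)C_*/\eta.
\]
Finally, choose $M\geq1/\eta$ large enough for Proposition \ref{step}. Then
\begin{equation}\label{errors}
h^{-C_*}r^{N+1}\eps^{-C_1}\leq\eps^{10},\qquad h^q\eps^{-C_1}=\eps^{10}.
\end{equation}
Each $t_\ell$ is a fixed positive power of $\eps$, and $t_\ell\geq\eps$.

For $\delta_1,\delta_2\leq r$ with $\delta_1\delta_2\geq\eps^3$, define
\begin{gather*}
\Omega_\delta=\Big\{z:\operatorname{dist}(z,\supp a)\leq r^{1/2}\log\frac1{\delta_1\delta_2}\Big\},\\
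T_\delta=A_1^{\delta_1}A_2^{\delta_2}1_{\Omega_\delta},\qquad \tau(\delta)=\|T_\delta\|_{(m)}.
\end{gather*}
All these sets lie in a compact subset of $\Omega'$. When one coordinate of $\delta$ is multiplied by $t_\ell$, the new set contains the $r^{1/2}$-neighbourhood of the old one. In comparison, each of our operators enlarges supports by $O(r)$.

\begin{lemma}\label{recursion}
If $\delta_1\delta_2\geq4\eps^2$, then
\[
\tau(\delta)\lesssim\log(1/\eps)\sum_{\ell=1}^{N-1}t_\ell^{1/2-\eta}\big(\tau(t_\ell\delta_1,\delta_2)+\tau(\delta_1,t_\ell\delta_2)\big)+\eps^{-\eta}\Big(\frac{\eps^2}{\delta_1\delta_2}\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $S_\delta=S1_{\Omega_\delta}$. By \eqref{mollifier}, $T_\delta=A_1^{\delta_1}A_2^{\delta_2}S_\delta+O(\eps^{10})$. Apply $\Pi_\delta$ to \eqref{step_identity} and compose with $S_\delta$. Using Lemma \ref{transfer}, \eqref{errors} and the remark on supports, we obtain
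\[
T_\delta=\Pi_\delta(F\,dg)S_\delta+\sum_\ell\Big(\Pi_\delta(U_\ell)T_{(t_\ell\delta_1,\delta_2)}S_\delta+T_{(\delta_1,t_\ell\delta_2)}\Pi_\delta(V_\ell)S_\delta\Big)+O(\eps^{10})
\]
in operator norm.

By \eqref{ideal} and Lemmas \ref{hilbert_schmidt} and \ref{monotone}, the first term satisfies
\[
\|\Pi_\delta(F\,dg)S_\delta\|_{(m)}\lesssim h^{-C_*}\Big(\frac{\Nc(\Omega',\delta)}m\Big)^{1/2}\lesssim\eps^{-\eta}\Big(\frac{\eps^2}{\delta_1\delta_2}\Big)^{1/2}.
\]
Lemma \ref{transfer} gives $\|\Pi_\delta(V_\ell)S_\delta\|\lesssim\|V_\ell\|_{\op}+\eps^{10}$, so \eqref{ideal} bounds the terms containing $V_\ell$.

For the terms containing $U_\ell$, let $f_1=T_{(t_\ell\delta_1,\delta_2)}S_\delta f$. The cutoff in $T_{(t_\ell\delta_1,\delta_2)}$ acts trivially on $S_\delta f$, so $\|f_1\|_{C^1}\lesssim\eps^{-C_1}\|f\|_{L^2}$. Lemma \ref{transfer} gives
\[
\|\Pi_\delta(U_\ell)f_1\|_{L^2}\lesssim\|U_\ell\|_{\op}\|f_1\|_{L^2}+\eps^{10}\|f\|_{L^2},
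\]
and we apply \eqref{domination}. All errors of size $\eps^{10}$ are absorbed by the last term in the statement.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
We claim that there is a constant $C'$ such that
\begin{equation}\label{induction}
\tau(\delta)\leq C'\eps^{-\eta}\Big(\frac{\eps^2}{\delta_1\delta_2}\Big)^{1/2-2\eta}.
\end{equation}
If $\delta_1\delta_2<4\eps^2$, this holds because the operators $T_\delta$ are uniformly bounded. Otherwise, assume \eqref{induction} for all pairs whose product is at most $\delta_1\delta_2/2$. The sum in Lemma \ref{recursion} then contributes at most
\[
C\log(1/\eps)\sum_\ell t_\ell^{\eta}
\]
times the right side of \eqref{induction}. This factor is less than $1/2$ for small $\eps$. The last term in Lemma \ref{recursion} contributes at most the other half if $C'$ is large. The claim follows by induction. In particular,
\[
\tau(r,r)\lesssim\eps^{-\eta}(\eps/r)^{1-4\eta}\leq\eps^{1-6\eta}.
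\]

It remains to relate $R$ to $T_{(r,r)}$. Choose a real $\chi\in C_c^\infty(\Omega')$ equal to $1$ on $\supp a$, and put
\[
J_1g=\chi\,(g\circ\pi_1),\qquad J_2f=a\,(f\circ\pi_2).
\]
Then $R=J_1^*J_2$. Since $X_i$ annihilates functions pulled back by $\pi_i$, the operators $X_i^MJ_i$ are bounded. The moment conditions on $k$ give $\|(1-A_i^r)J_i\|\lesssim r^M\leq\eps$. Therefore
\[
R=J_1^*T_{(r,r)}J_2+O(\eps),
\]
and $\|R\|_{(m)}\lesssim\eps^{1-6\eta}$. Since $\eta$ is arbitrary, this proves \eqref{upper}.
\end{proof}

\section{The lower bound}\label{lower_section}
We prove \eqref{lower}. We may assume that $\eps$ is small and that $m=\Nc(K,\delta)$, where $\delta_1\delta_2=\eps^2$.

Since $Z$ is embedded, each point of $K$ has a product neighbourhood $O_1\times O_2$ with the following properties. On $Z\cap(O_1\times O_2)$ the estimates \eqref{coordinate} hold, and $\operatorname{Re}(\omega a)\geq c>0$ for some constant $\omega$ of modulus one. Cover $K$ by finitely many compact subsets of such neighbourhoods. One of these contains points $z_1,\ldots,z_{m'}$ which are $1$-separated for $d_\delta$, with $m\lesssim m'\leq m$.

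We have $\delta_i\geq\eps^2$. The bracket condition therefore implies $|B_\delta(z_j,\eps^{2\eta})|\geq\eps^C$ for some $C$ \cite{NSW}. There are about $\eta\log_2(1/\eps)$ dyadic radii between $\eps^{2\eta}$ and $\eps^\eta$. By the pigeonhole principle, one of them, say $\rho_j$, satisfies
\[
|B_\delta(z_j,2\rho_j)|\leq C_\eta|B_j|,\qquad B_j:=B_\delta(z_j,\rho_j).
\]
Put $E_j=\pi_1B_j$ and $F_j=\pi_2B_j$. Every fibre of $\pi_1$ over $E_j$ meets $B_\delta(z_j,2\rho_j)$ in an arc of length at least $\rho_j\delta_1$. Hence $\rho_j\delta_1|E_j|\lesssim|B_j|$. In the same way, $\rho_j\delta_2|F_j|\lesssim|B_j|$. Thus
\begin{equation}\label{projections}
|E_j|\,|F_j|\lesssim\eps^{-2-4\eta}|B_j|^2.
\end{equation}

The sets $E_j\times F_j$ are pairwise disjoint. To see this, suppose that $F_j$ meets $F_l$. The function $u$ in \eqref{coordinate} is pulled back from $M_2$, so it takes a common value on $B_j$ and $B_l$. Its oscillation on $B_j\cup B_l$ is then $O(\eps^\eta\delta_1)$. If $E_j$ also meets $E_l$, there are points of $B_j$ and $B_l$ in the same fibre of $\pi_1$. By \eqref{coordinate}, their $d_\delta$-distance is $O(\eps^\eta)$. Hence $d_\delta(z_j,z_l)<1$, which forces $j=l$.

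Let $W$ be the operator with integral kernel
\[
\sum_{j=1}^{m'}|B_j|^{-1}1_{E_j}(x)1_{F_j}(y).
\]
Its rank is at most $m$. Disjointness and \eqref{projections} give $\|W\|_2^2\lesssim m\,\eps^{-2-4\eta}$. Since $B_j\subset Z\cap(E_j\times F_j)$, we also have
\[
\operatorname{Re}\big(\omega\Tr(W^*R)\big)=\sum_j|B_j|^{-1}\int_{Z\cap(E_j\times F_j)}\operatorname{Re}(\omega a)\,dz\gtrsim m.
\]
By \eqref{duality}, $\|R\|_{(m)}\gtrsim\eps^{1+2\eta}$. This completes the proof of Theorem \ref{main}.

\section{Computation of the exponent}\label{exponents}
\begin{proof}[Proof of Corollary \ref{schatten}]
Take $K=\Omega=Z$. For every $\eta>0$ and all small $\eps$, we have $\Nc^*(Z,\eps)\leq\eps^{-p_0-\eta}$. By \eqref{upper}, $s_m(R)\leq m^{-1/p_0+o(1)}$. Hence $R\in\Lc_p$ for $p>p_0$.

Conversely, suppose that $R\in\Lc_p$. The kernel of $R$ is a nonzero measure on a null set, so $R\notin\Lc_2$ and $p>2$. H\"older's inequality gives $\|R\|_{(m)}\lesssim m^{-1/p}$. By \eqref{lower}, $\Nc^*(Z,\eps)\lesssim\eps^{-p(1+\eta)}$ for every $\eta>0$. Hence $p\geq p_0$.
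\end{proof}

For the other two corollaries we use the following consequence of Theorem \ref{main} and Lemma \ref{means}: if $p>2$, then
\begin{equation}\label{criterion}
\Nc^*(\Omega,\eps)\leq\eps^{-p-o(1)}\ \text{ and }\ \Nc^*(K,\eps)\geq\eps^{-p+o(1)}\quad\Longrightarrow\quad s_j(R)=j^{-1/p+o(1)}.
\end{equation}
We also note that if $\delta_1\delta_2=\eps^2$, then $\eps^\eta\delta$ is balanced, with $\theta$ depending only on $\eta$. Moreover $\Nc(E,\delta)\leq\Nc(E,\eps^\eta\delta)$.

\begin{proof}[Proof of Corollary \ref{newton}]
At each $z\in\supp a$, the point $(d,d)$ dominates a convex combination of finitely many degrees $\deg I$ with $\lambda_I(z)\neq0$. These determinants remain nonzero near $z$. By \eqref{volume} and the inequality between arithmetic and geometric means, there is a neighbourhood $\Omega$ of $\supp a$ on which
\[
|B_\delta(z,1)|\gtrsim(\delta_1\delta_2)^d
\]
for small balanced $\delta$. Hence $\Nc^*(\Omega,\eps)\leq\eps^{-2d-o(1)}$.

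For the lower bound, let $\Sigma(z)$ be the union of the sets $\deg I+\mathbb N^2$ with $\lambda_I(z)\neq0$. By Dickson's lemma, such sets are finitely generated and satisfy the ascending chain condition. Choose $z_0\in\{a\neq0\}$ with $\Sigma(z_0)$ maximal. For $z$ near $z_0$ we have $\Sigma(z)\supset\Sigma(z_0)$, and so $\Sigma(z)=\Sigma(z_0)$. Let $K$ be a small compact neighbourhood of $z_0$.

A supporting line of $P(z_0)$ at $(d,d)$ gives $v\in[0,1]$ such that $vb_1+(1-v)b_2\geq d$ for all $b\in P(z_0)$. Put
\[
v'=(1-\eta)v+\eta/2,\qquad \delta=(\eps^{2v'},\eps^{2(1-v')}).
\]
This $\delta$ is balanced, and \eqref{volume} gives $|B_\delta(z,1)|\lesssim\eps^{2(1-\eta)d}$ on $K$. Hence $\Nc^*(K,\eps)\geq\eps^{-2d+o(1)}$. Apply \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
Cover $Z$ by finitely many closed coordinate cubes near which $X_1$ and $X_2$ can be chosen analytic. The ring $\mathcal O$ of functions analytic near such a cube is Noetherian \cite{Fr}. So the ideal of $\mathcal O[\delta_1,\delta_2]$ generated by all the $\delta^{\deg I}\lambda_I$ is generated by those with $I$ in a finite set $\mathcal I$. The sum in \eqref{volume} may therefore be restricted to $\mathcal I$, whatever the value of $\theta$. Put
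\[
\mathcal V(\delta)=\sum_{\text{cubes}}\int\frac{dz}{\sum_{I\in\mathcal I}\delta^{\deg I}|\lambda_I(z)|}.
\]
Formula \eqref{volume} implies the doubling property of the balls. It follows that $\Nc(Z,\delta)\approx\mathcal V(\delta)$ for small balanced $\delta$. Multiplying the $\delta_i$ by factors between $\eps^\eta$ and $\eps^{-\eta}$ changes $\mathcal V$ by a factor of at most $\eps^{-C\eta}$. Hence
\[
\Nc^*(Z,\eps)=\eps^{o(1)}\max_{\delta_1\delta_2=\eps^2}\mathcal V(\delta).
\]

Apply resolution of singularities \cite{Hi} to the nonzero $\lambda_I$, $I\in\mathcal I$, and to the equations of the faces of the cubes. Then $\mathcal V(\delta)$ is comparable to a finite sum of integrals
\[
\int_{(0,1)^{n+1}}\frac{y^\beta\,dy}{\sum_I\delta^{\deg I}y^{\beta_I}},
\]
where $\beta$ and $\beta_I$ are multi-indices. By the bracket condition, in each integral some $\beta_I$ is zero.

Write $\delta_i=\eps^{v_i}$ and $y_j=\eps^{x_j}$, and split the integral into dyadic boxes. Up to a power of $\log(1/\eps)$, its maximum over $\delta_1\delta_2=\eps^2$ is $\eps^{-p}$, where
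\[
p=\max\Big\{\min_I\big(v\cdot\deg I+\beta_I\cdot x\big)-\sum_j(\beta_j+1)x_j\;:\;x\geq0,\ v\geq0,\ v_1+v_2=2\Big\}.
\]
Because some $\beta_I$ vanishes, the maximum is attained on a bounded set. It is the value of a linear programme with rational coefficients, so it is rational. Taking $x=0$ shows that $p\geq4$. The largest of these finitely many numbers is $p_0$, and $\Nc^*(Z,\eps)=\eps^{-p_0+o(1)}$. Apply \eqref{criterion}.
\end{proof}

\end{document}
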